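\documentclass[preprint,showpacs]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Impulses of Arbitrary Strength in a Gravitationally Loaded Chain:
Bounded Backscattering and Complete Conversion to Sound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a vertical chain of Hertzian grains show a time integrated
backscattered energy that grows linearly, and suggest that propagation
remains strongly nonlinear under gravity. Here we treat the full Newtonian
equations analytically, for any finite energy and with loss of contact
allowed. For a chain of $N$ grains with a free surface and energy $E$, we
prove that the integrated backscattered energy is at most
$CE(1+t/N^{5/6})$, where $C$ depends only on an upper bound for $E$. The
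power $5/6$ is optimal. In a bottomless chain the backscattered energy
therefore saturates, and we prove that every motion converges in the energy
norm to a solution of the linearized chain. No solitary wave or localized
oscillation survives. All of the energy ends up in a sound wave whose depth
grows as $t^{6/5}$, with a prefactor that is independent of the impulse.
\end{abstract}
\pacs{46.40.Cd,45.70.-n,43.25.+y}
\maketitle

\section{Introduction}

Mechanical impulses offer a way of finding objects buried in dry granular
beds \cite{rogdon}. To interpret an echo, one must know what the bed returns
to the surface when nothing is buried in it, and what becomes of the signal
at depth. Both questions are hard because the contacts obey the nonlinear
Hertz law, can open, and are compressed more and more with depth. The
simplest system having all three features is a vertical chain of spheres.

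For $g=0$ the chain supports solitary waves, found by Nesterenko
\cite{nest} and later proved to exist \cite{fw}. It supports no time-periodic
localized oscillations \cite{jkc}. The proof of that fact uses the vanishing
of the mean contact force, and does not apply to a loaded chain.

For $g>0$, Sinkovits and Sen \cite{ss} found that weak impulses travel with
a speed proportional to the $1/6$ power of the depth. Their simulations
indicate that the speed of strong impulses approaches the same law at great
depth. Hong, Ji and Kim \cite{hjk} obtained further power laws from the
linearized continuum equation. Other simulations point to persistent
soliton-like features \cite{smw}, and to a quasisolitary regime whose
exponents depend on the impulse strength \cite{hx}. \'Avalos, Krishna Mohan
and Sen \cite{aks} followed the surface grain in a chain of $10^4$ grains and
observed linear growth of the time integrated backscattered energy
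$E^{bs}(t)$. They reproduced the surface signal qualitatively with an
extension of the toy model of Ref.~\cite{ms}, and concluded that gravity
leaves the propagation strongly nonlinear.

These studies of the loaded chain rest on simulation or approximation.
Rigorous results on homogeneous Fermi--Pasta--Ulam chains include dispersive
decay of small localized data for nonlinearities of high order \cite{mp} and
long-wave limits \cite{hky,kl}. To our knowledge, there has been no theorem on
the long-time behavior of the nonlinear chain under gravity. We determine
this behavior for all finite-energy data, with no assumption of smallness or
localization.

Section II sets up the model. Section III proves the bound on the
backscattered energy (Theorem~\ref{thm1}). Section IV uses it to show that
the nonlinear motion converges to an acoustic one (Theorem~\ref{thm2}).
Section V discusses the consequences and the limits of these results.

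\section{Chain model}

We label the grains $n=1,\dots,N$ from the top and allow $N=\infty$. Each has
mass $m$. Neighbors with overlap $\delta$ interact through the potential
$a\delta_+^{5/2}$, where $\delta_+=\max(\delta,0)$. We measure mass in units
of $m$, length in units of $\delta_1=(2mg/5a)^{2/3}$ and time in units of
$(\delta_1/g)^{1/2}$. At rest, contact $n$ then carries the load $n$ and has
overlap $n^{2/3}$. Let $v_n$ be the downward velocity of grain $n$, and $r_n$
the additional overlap at the contact below it. The equations of motion are
\begin{equation}
\dot v_n=f_{n-1}-f_n,\qquad \dot r_n=v_n-v_{n+1},\qquad
f_n=(n^{2/3}+r_n)_+^{3/2}-n. \label{eom}
\end{equation}
The surface is free, $f_0=0$, as in the open boundary case of
Ref.~\cite{aks}. For finite $N$ the last grain rests on a fixed floor,
$v_{N+1}=0$.

With $\xi_n=r_n/n^{2/3}$, the energy above equilibrium is $E=\sum_ne_n$, where
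\[
e_n=\tfrac12v_n^2+n^{5/3}V(\xi_n),\qquad
V(\xi)=\tfrac25\big[(1+\xi)_+^{5/2}-1\big]-\xi\ge0 .
\]
An impulse $v_1(0)=v_{in}$ has $E=v_{in}^2/2$, but we admit all initial data
of finite energy. The integrated backscattered energy is
\[
E^{bs}(T)=\tfrac12\int_0^Tv_1(t)^2\,dt .
\]

Fix any $E_*>0$ and suppose $E\le E_*$. Constants $C$, and those implied by
$O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $E_*$ unless a subscript
shows more. Norms are $\ell^2$ norms. We fix a smooth function
$\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

The static stiffness, sound speed and normalized strain are
\[
k_n=\tfrac32n^{1/3},\qquad c_n=k_n^{1/2},\qquad
w_n=c_nr_n=(3/2)^{1/2}n^{5/6}\xi_n,
\]
and we put $\rho_n=v_n^2+w_n^2$. Since $V\to\infty$ as $\xi\to\pm\infty$,
every $\xi_n$ lies in the compact interval $\{V\le E_*\}$. On this interval
$V\asymp\xi^2$ and $V'/\xi\asymp1$, whether or not the contact is open.
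In particular $|\xi_n|\lesssim n^{-5/6}$. On the same interval,
$V'=\frac32\xi+\frac38\xi^2+O(|\xi|^3)$ and
$V''=\frac32+\frac12V'+O(\xi^2)$. For $f_n=nV'(\xi_n)$ and the instantaneous
stiffness $K_n=\partial f_n/\partial r_n$ we obtain
\begin{gather}
e_n\asymp\rho_n,\qquad f_n/w_n\asymp n^{1/6}, \label{equiv}\\
f_n=c_nw_n+\tfrac14n^{-2/3}w_n^2+O(n^{-3/2}w_n^2), \label{fexp}\\
K_n=k_n+\tfrac12n^{-2/3}f_n+O(k_nn^{-5/3}). \label{Kexp}
\end{gather}
Here $f_n/w_n$ is read as $c_n$ when $w_n=0$.

It is convenient to interleave the variables as $x_{2n-1}=v_n$ and
$x_{2n}=w_n$, with $x_0=0$. Equation (\ref{equiv}) gives
\begin{equation}
\dot x_j=A_j^-(t)\,x_{j-1}-A_j^+(t)\,x_{j+1},\qquad A_j^\pm\asymp j^{1/6}.
\label{rough}
\end{equation}
With $b_j=(3/2)^{1/2}(j/2)^{1/6}$, Eq.~(\ref{fexp}) gives
\begin{equation}
\dot x_j=b_{j-1}x_{j-1}-b_jx_{j+1}+O(j^{-2/3})\,(|x_{j-1}|+|x_{j+1}|).
\label{smooth}
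\end{equation}

The \emph{acoustic chain} is obtained by replacing $f_n$ with $c_nw_n$. We
write it as $\dot z=\cL z$, where
\[
(\cL z)_j=\sigma_{j-1}z_{j-1}-\sigma_jz_{j+1},\qquad
\sigma_{2n-1}=\sigma_{2n}=c_n,\quad\sigma_0=0 .
\]
Its solutions also satisfy (\ref{smooth}).

The dynamics is well defined for $N=\infty$. By Carleman's criterion, a
Jacobi matrix is essentially self-adjoint on finitely supported sequences if
the reciprocals of its off-diagonal entries are not summable \cite{akh}.
Hence $\cL$ generates a unitary group on $\ell^2$. The nonlinear remainder
$f_n-c_nw_n$ has $w_n$-derivative at most $n^{-2/3}|w_n|$ in modulus, so it is
Lipschitz on bounded subsets of $\ell^2$. Duhamel's formula then gives a
unique local solution. Since $\dot e_n=f_{n-1}v_n-f_nv_{n+1}$, the time
derivative of $\sum_n\chi(n/\Lambda)e_n$ is $O(\Lambda^{-5/6})$. Letting
$\Lambda\to\infty$ shows that $E$ is conserved, so the solution is global.

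\section{Backscattered energy}

Sound needs a time of order $\sum_{n\le L}1/c_n\asymp L^{5/6}$ to cross the
top $L$ grains. Our first result says that nonlinearity can lengthen the stay
of the energy there by at most a constant factor.

\begin{theorem}\label{thm1}
For every $N\le\infty$, every motion with $E\le E_*$, every integer
$1\le L\le N$ and every $T>0$,
\begin{equation}
\int_0^T\sum_{n\le L}e_n(t)\,dt\le CE\,L^{5/6}\Big(1+\frac{T}{N^{5/6}}\Big).
\label{led}
\end{equation}
In particular $E^{bs}(T)\le CE(1+T/N^{5/6})$, and $E^{bs}(\infty)\le CE$ when
$N=\infty$.
\end{theorem}

We abbreviate
\[
X_n=\int_0^T\rho_n\,dt,\qquad Z_L=\sum_{n\le L}X_n,\qquad
\cE=E(1+TN^{-5/6}).
\]
Let $R$ be a large integer, depending only on $E_*$, which is fixed in the
proofs below. Up to multiples of $\cE$, Lemmas~\ref{lem1} and \ref{lem2} show
that $X_M$ is smaller than $Z_R$ by a factor of about $e^{-M^{4/5}}$.
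Lemma~\ref{lem3} shows that it is at least $e^{-CM^{3/4}}Z_R$. For large $M$
these statements force $Z_R\lesssim\cE$. This strategy is modeled on proofs
of the absence of embedded eigenvalues \cite{fh}.

The first two lemmas use multipliers of Morawetz type \cite{mor}. For
finitely supported weights $\alpha_n,\beta_n$ (vanishing for $n\ge N$), put
\[
J=\sum_n\Big[(\alpha_nv_n+\beta_nv_{n+1})f_n
+\frac{\alpha_nv_n^3}{6n^{2/3}}\Big],\qquad
s_n=\beta_n-\alpha_n,\quad d_n=\alpha_{n+1}-\beta_n .
\]
The cubic term is suggested by the third integral of the Toda lattice
\cite{toda}. Using (\ref{eom}) and $\dot f_n=K_n(v_n-v_{n+1})$, we find
$\dot J=Q_f+Q_v+\sum_n\mathcal R_n$, where (with $k_0=0$)
\begin{align}
Q_f&=\sum_n\big(s_nf_n^2+d_nf_nf_{n+1}\big),\label{Qf}\\
Q_v&=\sum_n\big\{[(k_n-k_{n-1})\alpha_n+k_{n-1}d_{n-1}]v_n^2
+k_ns_nv_nv_{n+1}\big\},\label{Qv}\\
\mathcal R_n&=\Big(K_n-k_n-\frac{f_n}{2n^{2/3}}\Big)
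(\alpha_nv_n+\beta_nv_{n+1})(v_n-v_{n+1})\notag\\
&\quad+\frac{f_n}{2}\Big[\frac{s_n}{n^{2/3}}v_nv_{n+1}
+\Big(\frac{\alpha_{n+1}}{(n+1)^{2/3}}-\frac{\beta_n}{n^{2/3}}\Big)
v_{n+1}^2\Big].\notag
\end{align}
By (\ref{Kexp}) and $|f_n|\lesssim n^{1/6}$,
\begin{equation}
|\mathcal R_n|\lesssim k_n\big[n^{-5/3}(|\alpha_n|+|\beta_n|)
+n^{-5/6}(|s_n|+|d_n|)\big](v_n^2+v_{n+1}^2). \label{rem}
\end{equation}
Gravity supplies the positive term $(k_n-k_{n-1})\alpha_n$ in $Q_v$, since
$k_n-k_{n-1}\ge k_n/(3n)$. Without the cubic term in $J$, the factor $n^{-5/3}$
in (\ref{rem}) would be $n^{-5/6}$, which is too large to be absorbed.

We also use the momentum $P_n=v_1+\dots+v_n$ of the top $n$ grains, which
obeys $\dot P_n=-f_n$. Let $I=-\sum_n\eta_nP_nr_n$, with $\eta_0=0$ and $\eta$
finitely supported in $n<N$. The identity
$2P_n(v_n-v_{n+1})=v_n^2+v_{n+1}^2+2P_n^2-P_{n-1}^2-P_{n+1}^2$ gives
\begin{equation}
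\dot I=\sum_n\Big[\eta_nf_nr_n-\frac{\eta_n}2(v_n^2+v_{n+1}^2)
+\frac12(\eta_{n+1}-2\eta_n+\eta_{n-1})P_n^2\Big]. \label{Idot}
\end{equation}

\begin{lemma}\label{lem1}
If $R$ is large enough and $1\le L\le N/3$, then
\[
\sum_{n\le L}n^{-1/2}X_n\lesssim Z_R+L^{1/3}\cE .
\]
\end{lemma}

\begin{proof}
For $y\ge1$ define
\[
\lambda(y)=(y/L)^{1/3},\qquad h(y)=\frac{y^{1/6}}{1+\lambda(y)},\qquad
\eta(y)=\frac{y^{-1/2}}{4(1+\lambda(y))}.
\]
Take $\alpha_n=h(n)$, $\beta_n=h(n+\frac12)$ and
$\eta_n=\eta(n)=k_nh(n)/(6n)$, and write $\lambda_n=\lambda(n)$. Let $D$ be
the sum of $Q_f$, $Q_v$, $\sum_n\mathcal R_n$ and the right side of
(\ref{Idot}) for these weights. We bound $D$ from below and then truncate the
weights.

Uniformly in $L$ we have $|h'|\lesssim h/y$ and $|h''|\lesssim h/y^2$. Hence
$(k_n-k_{n-1})\alpha_n=2\eta_n+O(\eta_n/n)$. Likewise $k_ns_n$, $k_nd_n$ and
$k_{n-1}d_{n-1}$ all equal $\mu_n/2+O(\eta_n/n)$, where
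\[
\mu_n=k_nh'(n)=\eta_n\frac{1-\lambda_n}{1+\lambda_n}.
\]
By (\ref{rem}), $|\mathcal R_n|\lesssim n^{-2/3}\eta_n(\rho_n+\rho_{n+1})$.
By (\ref{fexp}), $f_n=c_nw_n[1+O(n^{-5/6})]$. The function $\eta$ is a product
of two positive, decreasing, convex functions, so it is convex. The $P_n^2$
terms with $n\ge2$ are therefore nonnegative, and the one with $n=1$ is
$O(v_1^2)$. Collecting terms,
\[
D\ge\sum_n\Big[\eta_n\rho_n
+\frac{\mu_n}2(\rho_n+v_nv_{n+1}+w_nw_{n+1})-Cn^{-2/3}\eta_n\rho_n\Big].
\]
Now $|v_nv_{n+1}+w_nw_{n+1}|\le(\rho_n+\rho_{n+1})/2$ and
$\mu_{n+1}-\mu_n=O(\eta_n/n)$. Also
$\eta_n+(\mu_n-|\mu_n|)/2=\eta_n\min\{1,2/(1+\lambda_n)\}$. Thus
\[
D\ge\sum_n\eta_n\Big[\frac1{1+\lambda_n}-Cn^{-2/3}\Big]\rho_n .
\]
Since $1+\lambda_n\le2n^{1/3}$, the bracket is at least
$1/[2(1+\lambda_n)]$ for $n>R$, with $R$ independent of $L$. So
$D\ge C^{-1}\sum_{n\le L}n^{-1/2}\rho_n-C\sum_{n\le R}\rho_n$.

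Now multiply $\alpha_n,\beta_n,\eta_n$ by $\chi(n/\Lambda)$, with
$L\le\Lambda\le N/3$. This changes only the summands with $n\ge\Lambda-1$.
Because $h(n)\le L^{1/3}n^{-1/6}$ and $\eta_n\le L^{1/3}n^{-5/6}$, each such
summand, truncated or not, is bounded by
\[
CL^{1/3}\Lambda^{-5/6}(\rho_n+\rho_{n+1}+P_n^2/n^2).
\]
Hardy's inequality $\sum P_n^2/n^2\le4\sum v_n^2$ then gives
$\dot J+\dot I\ge D-CL^{1/3}\Lambda^{-5/6}E$. The same bounds give
\[
|J|+|I|\lesssim L^{1/3}\sum_n\big(\rho_n+|w_nP_n|/n\big)\lesssim L^{1/3}E .
\]
Integrate over $[0,T]$ and take $\Lambda=N/3$, or let $\Lambda\to\infty$ if
$N=\infty$.
\end{proof}

\begin{lemma}\label{lem2}
If $R$ is large enough, $M>R$ and $2M\le L\le N/3$, then
\[
M^{-2}e^{M^{4/5}}X_M\le CZ_R+C_ML^{-2/3}Z_{3L}+C_ML^{1/6}E .
\]
\end{lemma}

\begin{proof}
Let $\psi(y)=y^{4/5}[2\chi(y/M)-1]$. Uniformly in $M$,
$|\psi'|\lesssim y^{-1/5}$ and $|\psi''|\lesssim y^{-6/5}$. Define the weights
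by $\alpha_1=1$ and
\[
s_n=e^{\psi(n)},\qquad d_n=\big[1-(n+1)^{-2}\big](s_ns_{n+1})^{1/2}.
\]
For $n\ge2$, the $\lfloor n^{1/5}\rfloor$ values of $s$ preceding $s_n$ are
comparable to $s_n$, and their sum is at most $\alpha_n$. Hence, for all $n$,
\begin{equation}
s_n+d_n\lesssim n^{-1/5}\alpha_n,\qquad
\alpha_n\asymp\beta_n\asymp\alpha_{n+1}. \label{slow}
\end{equation}

The inequality
$2(s_ns_{n+1})^{1/2}|f_nf_{n+1}|\le s_nf_n^2+s_{n+1}f_{n+1}^2$ gives
$Q_f\ge\sum_ns_nf_n^2/(2n^2)$. For $n\ge2$ the bound on $\psi''$ gives
$k_ns_n=[1+O(1/n)](k_{n-1}d_{n-1}k_nd_n)^{1/2}$, so that
\[
k_ns_n|v_nv_{n+1}|\le\big[\tfrac12+O(1/n)\big]
\big(k_{n-1}d_{n-1}v_n^2+k_nd_nv_{n+1}^2\big).
\]
The leading parts cancel the terms $k_{n-1}d_{n-1}v_n^2$ in (\ref{Qv}).
Using (\ref{rem}) and (\ref{slow}), we are left with
\[
Q_v+\sum_n\mathcal R_n\ge\sum_nk_n\alpha_n
\Big[\frac1{3n}-C\big(n^{-6/5}+n^{-5/3}+n^{-31/30}\big)\Big]v_n^2 .
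\]
For $n>R$ the bracket is at least $1/(6n)$, with $R$ independent of $M$. For
$n\le R$ the weights are bounded independently of $M$. Since
$\alpha_M\gtrsim s_M=e^{M^{4/5}}$, we conclude that
\[
Q_f+Q_v+\sum_n\mathcal R_n\ge
C^{-1}M^{-2}e^{M^{4/5}}\rho_M-C\sum_{n\le R}\rho_n .
\]

For $n\ge2M$ we have $s_n=e^{-n^{4/5}}$. Therefore $\alpha_n,\beta_n\le C_M$
and $s_n+d_n\le C_M/n$ for all $n$. Multiply $\alpha_n$ and $\beta_n$ by
$\chi(n/L)$. The summands with $n<L$ are unchanged and are estimated as above.
The terms left over at $n=L$, and all the remaining summands, are bounded by
$C_ML^{-2/3}(\rho_n+\rho_{n+1})$ and vanish for $n>2L$. Finally
$|J|\le C_ML^{1/6}E$. Integration over $[0,T]$ proves the lemma.
\end{proof}

The opposite inequality is a Carleman estimate. It uses the standard
splitting of the weighted operator into symmetric and antisymmetric parts;
see Ref.~\cite{carl} for this method on lattices.

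\begin{lemma}\label{lem3}
If $R$ is large enough and $R+2\le M\le N$, then
\[
Z_R\le e^{CM^{3/4}}(X_M+E).
\]
\end{lemma}

\begin{proof}
Write $Y_j=\int_0^Tx_j^2\,dt$. We first show that
\begin{equation}
Y_1+\dots+Y_j\le C_j(Y_{j+1}+Y_{j+2}+E). \label{obs}
\end{equation}
By (\ref{rough}),
\[
\frac{d}{dt}(x_jx_{j+1})=A_{j+1}^-x_j^2+A_j^-x_{j-1}x_{j+1}
-A_j^+x_{j+1}^2-A_{j+1}^+x_jx_{j+2}.
\]
The coefficient $A_{j+1}^-$ is bounded below. Integrating, we get
$Y_j\le\epsilon Y_{j-1}+C_{j,\epsilon}(Y_{j+1}+Y_{j+2}+E)$ for every
$\epsilon>0$. Since $Y_0=0$, (\ref{obs}) follows by induction on choosing
$\epsilon C_{j-1}\le1/2$.

For a parameter $B\ge1$ define
\[
\sinh2\tau_j=Bj^{-1/4},\qquad p_j=b_j\cosh\tau_j,\qquad q_j=b_j\sinh\tau_j .
\]
Put $\phi_{2R+1}=0$ and $\phi_{j+1}=\phi_j+\tau_j$. Then $e^{2\tau_j}\le3B$
and $\phi_j\le Bj^{3/4}$. Let $y_j=e^{\phi_j}x_j$ for $2R<j<2M$, and $y_j=0$
otherwise. Define $G$ by $\dot y=Hy+Wy+G$, where
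\[
(Hy)_j=q_{j-1}y_{j-1}+q_jy_{j+1},\qquad
(Wy)_j=p_{j-1}y_{j-1}-p_jy_{j+1}.
\]
By (\ref{smooth}),
$|G_j|\lesssim j^{-2/3}(e^{\tau_{j-1}}|y_{j-1}|+|y_{j+1}|)$ except at
$j=2R,\,2R+1,\,2M-1,\,2M$, where the truncation adds boundary terms.
Including these,
\begin{equation}
\|G\|^2\le CB\sum_jj^{-4/3}y_j^2+C_R(x_{2R}^2+x_{2R+1}^2)
+e^{CBM^{3/4}}\rho_M, \label{G}
\end{equation}
with $C$ independent of $R$ and $B$, and $C_R$ independent of $B$.

Since $H$ is symmetric,
$\frac12\frac d{dt}\langle Hy,y\rangle
=\|Hy\|^2+\langle Hy,Wy\rangle+\langle Hy,G\rangle$. Expanding,
\[
\langle Hy,Wy\rangle=\sum_j(p_jq_j-p_{j-1}q_{j-1})y_j^2
-\sum_j\gamma_j\,q_{j-1}q_j\,y_{j-1}y_{j+1},
\]
where $\gamma_j=\coth\tau_j-\coth\tau_{j-1}$. The product $p_jq_j$ is a fixed
multiple of $Bj^{1/12}$, so the coefficients in the first sum are at least
$C^{-1}Bj^{-11/12}$. Next, $\coth\tau_j=u+(1+u^2)^{1/2}$ with $u=j^{1/4}/B$,
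so $0\le\gamma_j\le2$. As $q_{j-1}q_jy_{j-1}y_{j+1}\le(Hy)_j^2/4$, the second
sum is at most $\|Hy\|^2/2$. Therefore
\[
\frac d{dt}\langle Hy,y\rangle\ge C^{-1}B\sum_jj^{-11/12}y_j^2-\|G\|^2 .
\]
Because $4/3>11/12$, the first term of (\ref{G}) is absorbed once $R$ is
large, independently of $B$. Also $|\langle Hy,y\rangle|\le e^{CBM^{3/4}}E$.
Integrating and keeping only $j=2R+1$ and $j=2R+2$, we obtain
\[
B(Y_{2R+1}+Y_{2R+2})\le C_R(Y_{2R}+Y_{2R+1})+C_Re^{CBM^{3/4}}(X_M+E).
\]
Bound $Y_{2R}$ by (\ref{obs}), and fix $B$ so large that the $Y$ terms on the
right are absorbed on the left. A second use of (\ref{obs}) with $j=2R$ proves
the lemma, since $R$ and $B$ depend only on $E_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix $R$ so that all three lemmas hold. Let $M\ge R+2$ and
$2M\le L_1\le N/9$. Lemma~\ref{lem1} gives
$Z_{3L_1}\lesssim L_1^{1/2}(Z_R+L_1^{1/3}\cE)$. Inserting this in
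Lemma~\ref{lem2}, and the result in Lemma~\ref{lem3}, we get
\[
Z_R\le M^2e^{CM^{3/4}-M^{4/5}}\big(C+C_ML_1^{-1/6}\big)Z_R+C_{M,L_1}\cE .
\]
Choose first $M$ and then $L_1$ so that the coefficient of $Z_R$ on the right
is at most $1/2$. Both depend only on $E_*$. As $Z_R$ is finite,
$Z_R\lesssim\cE$ whenever $N\ge9L_1$. For $L\le N/3$, Lemma~\ref{lem1} now
gives $Z_L\lesssim L^{5/6}\cE$, which is (\ref{led}). In the remaining cases,
$N<9L_1$ or $L>N/3$, we have $N\lesssim L$, and (\ref{led}) follows from
$\sum_ne_n=E$.
\end{proof}

The power of $N$ in Theorem~\ref{thm1} cannot be improved. The constant is
uniform as $E\to0$, so any better bound would pass to the acoustic chain of
$N$ grains. There a unit impulse gives $v_1(t)=\sum_l\pi_l\cos\omega_lt$,
with distinct frequencies $\omega_l>0$ and weights $\pi_l\ge0$ satisfying
$\sum\pi_l=1$ and $\sum\pi_l\omega_l^2=k_1=3/2$. The modes with
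$\omega_l^2\le3$ thus carry weight at least $1/2$.

To count these modes, cut the chain into $O(N^{5/6})$ free blocks, where the
block starting at $n$ has $\ell\le n^{1/6}$ grains. Removing springs can only
lower the frequencies. In each block every nonzero frequency satisfies
$\omega^2\ge4k_n\sin^2(\pi/2\ell)\ge6$. So there are $O(N^{5/6})$ modes with
$\omega_l^2\le3$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\lim_{T\to\infty}\frac{E^{bs}(T)}T=\frac14\sum_l\pi_l^2\gtrsim N^{-5/6}.
\label{sharp}
\end{equation}

\section{Comparison with the acoustic chain}

From now on $N=\infty$. Theorem~\ref{thm1} shows that the energy leaves every
bounded region, but it might still do so as a nonlinear wave. The next result
excludes this.

\begin{theorem}\label{thm2}
For every motion of finite energy $E$ there is a unique $x_+\in\ell^2$ such
that
\[
\lim_{t\to\infty}\|x(t)-e^{t\cL}x_+\|=0 .
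\]
Moreover $\frac12\|x_+\|^2=E$.
\end{theorem}

Theorem~\ref{thm1} controls $\sum_nn^{-\nu}X_n$ for $\nu>5/6$, whereas the
quadratic force in (\ref{fexp}) decays only as $n^{-2/3}$. We gain the missing
power from oscillation, on space-time boxes in which the chain is nearly
uniform. Localization to short times is a familiar device \cite{kt}, and the
following lemma is an elementary relative of the bilinear estimates in
Refs.~\cite{kpv,hky,kl}.

\begin{lemma}\label{lem4}
Let $y^{(1)},y^{(2)},y^{(3)}$ solve $\dot y_j=y_{j-1}-y_{j+1}$ in
$\ell^2(\mathbb Z)$. For any interval $\mathcal I$ of length at most $S$,
\[
\Big|\int_{\mathcal I}\sum_{j\ \mathrm{even}}y_j^{(1)}y_j^{(2)}
\big(y_{j+1}^{(3)}-y_{j-1}^{(3)}\big)\,dt\Big|
\lesssim S^{1/2}\prod_{l=1}^3\|y^{(l)}(0)\| .
\]
\end{lemma}

\begin{proof}
The Fourier modes are $e^{i(j\vartheta-2t\sin\vartheta)}$. The sum over even
$j$ forces $\vartheta_1+\vartheta_2+\vartheta_3=0$ or $\pi$ modulo $2\pi$.
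Write $\vartheta_{1,2}=\kappa\pm\varphi$. In the two cases,
\[
\Phi:=\sum_l\sin\vartheta_l=2\sin\kappa\,(\cos\varphi\mp\cos\kappa),\qquad
|\sin\vartheta_3|\le2|\sin\kappa| .
\]
After integration in time, the multiplier of the trilinear form is bounded by
a constant times $\mathcal M=|\sin\kappa|\min(S,1/|\Phi|)$. By the
Cauchy--Schwarz inequality, first in $\varphi$ and then in $\kappa$, it is
enough to show that $\int_{-\pi}^\pi\mathcal M^2d\varphi\lesssim S$ for each
$\kappa$.

Choose $\varphi_0\in[0,\pi]$ with $\cos\varphi_0=\pm\cos\kappa$, so that
$\sin\varphi_0=|\sin\kappa|$. Concavity of the sine on $[0,\pi]$ gives
$|\cos\varphi-\cos\varphi_0|\ge\frac12|\varphi-\varphi_0|\sin\varphi_0$ for
$\varphi\in[0,\pi]$. Hence $|\Phi|\ge|u|$, where
$u=(\varphi-\varphi_0)\sin^2\kappa$. Since $\mathcal M$ is even in $\varphi$,
the integral is at most $2\int_{\mathbb R}\min(S,1/|u|)^2du=8S$.
\end{proof}

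\begin{proof}[Proof of Theorem~\ref{thm2}]
We show that for $0\le t_1<t_2$,
\begin{equation}
\big\|e^{-t_2\cL}x(t_2)-e^{-t_1\cL}x(t_1)\big\|
\lesssim\int_{t_1}^\infty\sum_jj^{-11/12}x_j(t)^2\,dt . \label{cauchy}
\end{equation}
Since $11/12>5/6$, Theorem~\ref{thm1}, summed over dyadic $L$, shows that the
right side is finite and tends to $0$ as $t_1\to\infty$. The limit
$x_+=\lim e^{-t\cL}x(t)$ then exists.

Let $z(t)$ be any acoustic motion of unit norm. By Duhamel's formula and
(\ref{fexp}),
\begin{equation}
\langle x,z\rangle\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\sum_{j\ \mathrm{even}}
\Big[\tfrac14(j/2)^{-2/3}+O(j^{-3/2})\Big]x_j^2\,(z_{j+1}-z_{j-1})\,dt .
\label{dual}
\end{equation}
It suffices to bound this by the right side of (\ref{cauchy}). The
$O(j^{-3/2})$ term obeys that bound because $|z_j|\le1$.

For the main term, take a smooth $\zeta\ge0$ supported in $[-1,1]$ with
$\sum_{\nu\in\mathbb Z}\zeta(y-\nu)=1$, and insert
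$\sum_\nu\zeta(\sqrt j-\nu)$. The pieces with $\nu<10$ involve only
$j\le100$ and are bounded directly. For $\nu\ge10$ put
\[
y^{(1)}_j=\nu^{4/3}j^{-2/3}\zeta(\sqrt j-\nu)\,x_j,\qquad
y^{(2)}_j=\tilde\zeta_jx_j,\qquad y^{(3)}_j=\tilde\zeta_jz_j,
\]
where $\tilde\zeta_j=\chi(|\sqrt j-\nu|/2)$, and extend these sequences by
zero to $\mathbb Z$. The $\nu$th piece of (\ref{dual}) is a fixed multiple of
$\nu^{-4/3}$ times the trilinear form of Lemma~\ref{lem4} evaluated on them.

Let $\|\cdot\|_\nu$ be the $\ell^2$ norm over $|\sqrt j-\nu|\le5$, and let
$b=b_{\nu^2}\asymp\nu^{1/3}$. On this range $j\asymp\nu^2$ and
$b_j-b=O(\nu^{-2/3})$. The three cutoffs are bounded and change by $O(1/\nu)$
from one site to the next. So (\ref{smooth}) gives
\[
\dot y_j^{(l)}=b\big(y^{(l)}_{j-1}-y^{(l)}_{j+1}\big)+F^{(l)}_j,
\]
with $\|F^{(l)}\|\lesssim\nu^{-2/3}\|x\|_\nu$ for $l=1,2$ and
$\|F^{(3)}\|\lesssim\nu^{-2/3}$.

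Divide $[t_1,\infty)$ into intervals $\mathcal I$ of length $\nu^{2/3}$. On
one of them, with left endpoint $t_0$, set
$U_l=\|y^{(l)}(t_0)\|+\int_{\mathcal I}\|F^{(l)}\|dt$. For each
$t\in\mathcal I$ we have
$\|y^{(l)}(t_0)\|\le\|y^{(l)}(t)\|+\int_{\mathcal I}\|F^{(l)}\|$. Averaging
over $t$ and applying Cauchy--Schwarz,
\[
U_1U_2\lesssim\nu^{-2/3}\int_{\mathcal I}\|x\|_\nu^2\,dt,\qquad
U_3\lesssim1 .
\]
By Duhamel's formula, $y^{(l)}$ is a superposition of free waves of total norm
at most $U_l$, each switched on at some time in $\mathcal I$. A product of
three such waves is supported on a subinterval of $\mathcal I$, which we
intersect with $[t_1,t_2]$. Lemma~\ref{lem4} applies after rescaling time by
$b$, with $S=b\nu^{2/3}\asymp\nu$. The contribution of $\nu$ and $\mathcal I$
to (\ref{dual}) is therefore at most
\[
C\nu^{-4/3}\,b^{-1}S^{1/2}\,U_1U_2U_3
\lesssim\nu^{-11/6}\int_{\mathcal I}\|x\|_\nu^2\,dt .
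\]
Each $j$ belongs to at most $11$ ranges, and on each range
$\nu^{-11/6}\asymp j^{-11/12}$. Summing over $\mathcal I$ and $\nu$ proves
(\ref{cauchy}).

It remains to identify the norm of $x_+$. Each $x_j$ is square integrable in
time and has a bounded derivative, so $x_j(t)\to0$. Hence
$E-\frac12\|x(t)\|^2=O(\sum_nn^{-5/6}w_n^2)\to0$.
\end{proof}

We can now describe the signal at long times.

\begin{corollary}\label{cor}
For every motion of finite energy $E$, the following hold as $t\to\infty$.

(i) $\sup_n(|v_n|+|w_n|)\to0$. In particular, all contacts remain closed after
a finite time.

(ii) The kinetic energy tends to $E/2$.

(iii) Let $n_*(t)=(5c_1t/6)^{6/5}$. For every $\epsilon>0$, the energy carried
by the grains with $|n/n_*(t)-1|>\epsilon$ tends to $0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm2} and (\ref{equiv}), it is enough to prove the
corresponding statements for an acoustic motion $z(t)$. By unitarity and
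density we may assume that $z(0)$ has finite support and unit norm. The
nonlinear motion with data $\epsilon z(0)$, divided by $\epsilon$, converges
to $z$ on bounded time intervals as $\epsilon\to0$. So Theorem~\ref{thm1}
holds for $z$, and $z_j(t)\to0$ for each $j$.

(i) The norm $\|\dot z\|=\|\cL z\|$ is conserved, and
$\sigma_j(z_{j-1}-z_{j+1})=\dot z_j+(\sigma_j-\sigma_{j-1})z_{j-1}$. Thus
$\sum_j\sigma_j^2(z_{j+1}-z_{j-1})^2$ stays bounded. As $\sigma_j\to\infty$
and each $z_j\to0$,
\begin{equation}
\Delta(t)^2:=\sum_j(z_{j+1}-z_{j-1})^2\to0 . \label{grad}
\end{equation}
Telescoping over sites of equal parity gives $z_j^2\le2\Delta(t)$.

(ii) Let $\Gamma$ reverse the sign of the even components. Then
$\Gamma\cL=-\cL\Gamma$, so that
\[
\sum_{j\ \mathrm{odd}}z_j^2-\sum_{j\ \mathrm{even}}z_j^2
=\langle\Gamma z(t),z(t)\rangle=\langle\Gamma z(0),z(2t)\rangle\to0 .
\]

(iii) Define the travel times $\theta_1=0$,
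$\theta_{j+1}=\theta_j+1/(2\sigma_j)$, so that $\theta_{2n}\sim6n/(5c_n)$.
The moments $M_l=\sum_j\theta_j^lz_j^2$ satisfy
\[
\dot M_l=2\sum_j(\theta_{j+1}^l-\theta_j^l)\sigma_jz_jz_{j+1},\qquad
|\dot M_l|\le l\,(M_l^{1/l}+1)^{l-1}.
\]
The same inequality with $\min(\theta_j,\Lambda)$ in place of $\theta_j$ shows
that all moments are locally bounded in time, which justifies the
differentiations. It also gives $\limsup M_4/t^4\le1$. With
$\Theta_j=\theta_j+\theta_{j+1}$ we have $\dot M_2=\sum_j\Theta_jz_jz_{j+1}$
and
\[
\ddot M_2=\sum_j\big[(\sigma_j\Theta_j-\sigma_{j-1}\Theta_{j-1})z_j^2
+(\sigma_{j-1}\Theta_j-\sigma_j\Theta_{j-1})z_{j-1}z_{j+1}\big].
\]
For even $j$ both coefficients equal $1$. For odd $j\to\infty$ we have
$(\sigma_j-\sigma_{j-1})\Theta_j\to2/5$, so they tend to $7/5$ and $3/5$. By
(\ref{grad}), the decay of each $z_j$, and part (ii),
\[
\ddot M_2=\tfrac{12}5\sum_{j\ \mathrm{odd}}z_j^2
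+\tfrac85\sum_{j\ \mathrm{even}}z_j^2+o(1)\to2 .
\]
Hence $M_2/t^2\to1$, and
$\sum_j(\theta_j^2/t^2-1)^2z_j^2=M_4/t^4-2M_2/t^2+1\to0$. Since
$\theta_{2n}\sim6n^{5/6}/(5c_1)$, this proves (iii).
\end{proof}

Part (iii) shows that the factor $L^{5/6}$ in (\ref{led}) is also optimal. In
the original units, the energy is found near grain number
\[
n_*(t)=\Big[\frac56\Big(\frac{3g}{2\delta_1}\Big)^{1/2}t\Big]^{6/5}.
\]

\section{Summary and conclusions}

We have analyzed the Hertz chain under gravity without linearizing it or
passing to a continuum. For a chain of any length, the integrated
backscattered energy is bounded by a constant plus a constant per acoustic
round trip. The linear growth of $E^{bs}(t)$ reported in Ref.~\cite{aks}
therefore requires the reflecting floor, at least when the surface is free.
Its long-time slope is at most of order $EN^{-5/6}$. By (\ref{sharp}), the
acoustic chain already attains this order, so linear growth is not in itself
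evidence of nonlinearity.

In a bottomless chain, strong nonlinearity is always transient. For every
$g>0$ and every impulse, the grains eventually stop separating, the peak
velocity tends to zero, and the whole energy is carried away by a linear sound
wave. This contrasts with the permanent solitary waves at $g=0$. It also
proves, for the location of the energy, the approach to the weak-impulse speed
seen in Ref.~\cite{ss}. A dependence of the corresponding exponent on the
impulse strength, as in Ref.~\cite{hx}, can only describe a crossover.

We have not computed the constant in Theorem~\ref{thm1} or a rate in
Theorem~\ref{thm2}. The results thus do not locate the crossover depth, and
they are compatible with strongly nonlinear behavior in a simulated chain of
given length. Closed surfaces, dissipation and three-dimensional beds remain
to be treated.

\end{document}
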